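\documentclass[oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{mathtools}
\usepackage{amsthm}
\usepackage{amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\SL}{\mathrm{SL}(2,\mathbb{Z})}
\newcommand{\GL}{\mathrm{GL}(2,\mathbb{Z})}
\newcommand{\PGL}{\mathrm{PGL}(2,\mathbb{Z})}
\newcommand{\Pev}{\mathcal{P}_{k,N}^{\mathrm{ev}}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\od}{\mathrm{od}}
\newcommand{\sym}{\mathrm{sym}}
\newcommand{\lP}{\lambda^{\mathcal{P}}}
\newcommand{\lS}{\lambda^{\mathcal{S}}}

\begin{document}

\title{Colored double zeta values and period polynomials: a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

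\begin{abstract}
Hirose showed that, modulo even products, the relations among formal colored
double zeta values of (odd,odd)-type and level $N$ are exactly those given by
period polynomials for $\Gamma_{1}(N)$. That there are no other relations was
proved by duality and a comparison of dimensions. We give a shorter proof of the
whole theorem, in which the period polynomial of a given relation is written down
by a formula.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{Hirose}, Hirose extended to every level $N$ the theorem of Gangl, Kaneko
and Zagier \cite[Theorem 3]{GKZ} on double zeta values and period polynomials (see
\cite{Tasaka} for a survey of related results). His theorem has a direct part, which
attaches a relation to each period polynomial of suitable parity, and a converse
part, which says that all relations of (odd,odd)-type are obtained. The direct part
is a short computation, and most of his proof is devoted to the converse. The aim of
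this note is to show that the converse is an equally short computation. We begin
with the idea in a small case, then fix the notation and state the theorem. The
proof in Section \ref{sec:proof} uses only the definitions.

\subsection{The idea of the proof in weight $4$ and level $1$}

Let $X^{r-1}Y^{s-1}/((r-1)!(s-1)!)$ stand for $\zeta(r,s)=\sum_{0<m<n}m^{-r}n^{-s}$.
Modulo single zeta values, the double shuffle relations are then represented by the
polynomials $H(X,Y)-H(X+Y,Y)$ with $H$ symmetric \cite[Proposition 2]{GKZ}. For
instance, $H=X^{2}-4XY+Y^{2}$ gives $3Y^{2}-2XY$, which represents
$6\zeta(1,3)-2\zeta(2,2)=0$. To find the period polynomial behind this relation, form
\begin{equation}
P(X,Y)=H(-Y,X-Y)-H(X-Y,X).\label{eq:idea}
\end{equation}
We get the even period polynomial $P=3(X^{2}-Y^{2})$, and the part of
$P(X-Y,X)=3Y^{2}-6XY$ which is even in $X$ is the term $3Y^{2}$ of the relation. An
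expression of the form (\ref{eq:idea}) always satisfies the three-term period
relation, since the sum telescopes. We shall see that the same formula works in
every weight and level.

\subsection{Period polynomials}

We use the formalism of \cite{PP} with the conventions of \cite{Hirose}. Throughout,
$N\geq1$, $w\geq0$ and $k=w+2$. Put
\[
\epsilon=\begin{pmatrix}-1&0\\0&1\end{pmatrix},\quad
\sigma=\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad
S=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\quad
U=\begin{pmatrix}1&-1\\1&0\end{pmatrix},\quad
T=\begin{pmatrix}1&1\\0&1\end{pmatrix},
\]
and let $J=S^{2}$ be minus the identity. Let $V_{w}\subset\Q[X,Y]$ consist of the
forms of degree $w$. A matrix
$\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\GL$ acts on it
by $f|_{\gamma}=f(aX+bY,cX+dY)$. All actions are right actions, extended linearly to
the group ring.

Let $\Gamma$ be a group with $\Gamma_{1}(N)\subset\Gamma\subset\SL$ and
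$\epsilon\Gamma\epsilon=\Gamma$. For a map $P:\Gamma\backslash\SL\to V_{w}$, set
\[
P|_{\gamma}(C)=P(C\gamma^{-1})|_{\gamma}\quad(\gamma\in\SL),\qquad
P|_{\epsilon}(C)=P(\epsilon C\epsilon)|_{\epsilon}.
\]
Write $V_{w}^{\Gamma}$ for the space of those maps which are fixed by $J$. The period
polynomials occurring in the theorem are the elements of
\[
\bar{W}_{w}^{\Gamma,+}=\{P\in V_{w}^{\Gamma}:P|_{1+S}=P|_{1+U+U^{2}}=0,\
P|_{\epsilon}=(-1)^{w}P\}.
\]
By pulling back, we view $V_{w}^{\Gamma}$ as a submodule of $V_{w}^{\Gamma_{1}(N)}$.
The cosets in $\Gamma_{1}(N)\backslash\SL$ are classified by their bottom rows modulo
$N$, which run over
\[
A(N)=\{(a,b)\in(\Z/N\Z)^{2}:\gcd(a,b,N)=1\}.
\]
The coset with bottom row $(a,b)$ is written $C_{a,b}$.

\subsection{The formal double zeta space and Hirose's theorem}

From now on, the indices $r,s,a,b$ range over $r,s\geq1$ with $r+s=k$ and
$(a,b)\in A(N)$. The formal double zeta space $\mathcal{D}_{k,N}$ is the $\Q$-vector
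space generated by symbols $Z_{a,b}^{r,s}$, $P_{a,b}^{r,s}$ and $Z_{c}^{k}$
$(c\in\Z/N\Z)$, subject to
\begin{equation}
P_{a,b}^{r,s}=Z_{a,b}^{r,s}+Z_{b,a}^{s,r}+Z_{a+b}^{k}
=\sum_{j=0}^{r-1}\binom{s-1+j}{j}Z_{a-b,b}^{r-j,s+j}
+\sum_{j=0}^{s-1}\binom{r-1+j}{j}Z_{b-a,a}^{s-j,r+j}.\label{eq:dsh}
\end{equation}
These relations model the two expansions of a product of single zeta values in terms
of the colored double zeta values $\sum_{0<m<n}e^{2\pi i(am+bn)/N}m^{-r}n^{-s}$. The
subspace $\Pev$, which models rational multiples of $(2\pi i)^{k}$, is spanned by the
elements
\begin{equation}
P_{a,b}^{r,s}+(-1)^{r}P_{-a,b}^{r,s}+(-1)^{s}P_{a,-b}^{r,s}+(-1)^{k}P_{-a,-b}^{r,s}
\qquad\text{and}\qquad Z_{c}^{k}+(-1)^{k}Z_{-c}^{k}.\label{eq:Pev}
\end{equation}

\begin{thm}[{\cite[Theorem 3]{Hirose}}]\label{thm:gamma1}
For $P\in\bar{W}_{w}^{\Gamma_{1}(N),+}$, define rational numbers by
\[
P(C_{a,b-a})(X-Y,X)=\sum_{r,s}q_{a,b}^{r,s}\frac{X^{r-1}Y^{s-1}}{(r-1)!(s-1)!},
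\]
\[
q_{a,b}^{r,s,\ev}=\tfrac{1}{2}\bigl(q_{a,b}^{r,s}+(-1)^{r}q_{-a,b}^{r,s}\bigr),\qquad
q_{a,b}^{r,s,\od}=\tfrac{1}{2}\bigl(q_{a,b}^{r,s}-(-1)^{r}q_{-a,b}^{r,s}\bigr).
\]
They satisfy
\begin{gather*}
q_{a,b}^{r,s,\od}=(-1)^{r+1}q_{-a,b}^{r,s,\od}=(-1)^{s+1}q_{a,-b}^{r,s,\od},\\
q_{a,b}^{r,s,\ev}=(-1)^{r}q_{-a,b}^{r,s,\ev}=(-1)^{s}q_{a,-b}^{r,s,\ev}=q_{b,a}^{s,r,\ev},\\
3\sum_{r,s,a,b}q_{a,b}^{r,s,\od}Z_{a,b}^{r,s}
=-\sum_{r,s,a,b}q_{a,b}^{r,s,\ev}Z_{a,b}^{r,s}-\sum_{r,s,a,b}q_{a,b}^{r,s}Z_{a+b}^{k}\in\Pev.
\end{gather*}
Conversely, let $c_{a,b}^{r,s}$ be rational numbers with
$c_{a,b}^{r,s}=(-1)^{r+1}c_{-a,b}^{r,s}=(-1)^{s+1}c_{a,-b}^{r,s}$. Then
$\sum c_{a,b}^{r,s}Z_{a,b}^{r,s}\in\Pev$ if and only if
$c_{a,b}^{r,s}=q_{a,b}^{r,s,\od}$ for some $P\in\bar{W}_{w}^{\Gamma_{1}(N),+}$.
\end{thm}

\begin{thm}[{\cite[Theorem 4]{Hirose}}]\label{thm:gamma0}
Let $k$ be even. If $P\in\bar{W}_{w}^{\Gamma_{0}(N),+}$, then $q_{a,b}^{r,s}$,
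$q_{a,b}^{r,s,\ev}$ and $q_{a,b}^{r,s,\od}$ depend on $(a,b)$ only through
$(a:b)\in\mathbb{P}^{1}(\Z/N\Z)$. If the numbers $c_{a,b}^{r,s}$ have this property,
then the converse part of Theorem \ref{thm:gamma1} holds with
$\bar{W}_{w}^{\Gamma_{0}(N),+}$ in place of $\bar{W}_{w}^{\Gamma_{1}(N),+}$.
\end{thm}

In \cite{Hirose} the second theorem is written with the terms having the same $(a:b)$
collected. Both theorems are cases of the main theorem \cite[Theorem 12]{Hirose},
which we prove below as Theorem \ref{thm:main} for every $\Gamma$ as above.

\subsection{Comparison with earlier proofs}

The translation of (\ref{eq:dsh}) into the group ring and the computation for the
direct part (Proposition \ref{prop:direct}) are due to Gangl, Kaneko and Zagier for
$N=1$ and to Hirose in general. The same holds for the description of relations by a
symmetric element $H$ (Lemma \ref{lem:elim}), and for the fact that a period
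polynomial can be recovered from its relation by antisymmetrizing. We include the
proofs for completeness, and we claim no priority for $N=1$.

The simplification is in the converse. Hirose eliminates $H$ by means of an auxiliary
operator and then finds the dimension of its kernel. This requires an invariant
pairing, the kernels of two transposed operators, a chain of dimension inequalities
between a module and its dual, and a study of $\SL$-invariants which shows that a
weak three-term relation implies the usual one
\cite[Section 2.1, Propositions 7--9 and 11, Lemma 10]{Hirose}. We keep $H$ and insert
it in (\ref{eq:idea}). All of these steps are then replaced by Proposition
\ref{prop:converse}, whose proof consists of applying $\sigma-1$ and $1+\epsilon$ to
one equation.

\section{Proof of the main theorem}\label{sec:proof}

\subsection{Vector spaces with an action of $\PGL$}

Multiplying matrices, one finds in $\PGL$
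\begin{equation}
\epsilon^{2}=\sigma^{2}=U^{3}=1,\qquad\epsilon\sigma=\sigma\epsilon=S,\qquad
\sigma U\sigma=U^{2},\qquad T=\sigma U^{2}\epsilon.\label{eq:group}
\end{equation}
Let $B$ be a $\Q$-vector space, of any dimension, on which $\PGL$ acts. Let $B^{\pm}$
be the $\pm1$-eigenspaces of $\epsilon$, and let
$F^{\pm}=\frac{1}{2}F|_{1\pm\epsilon}$ be the components of $F\in B$. Both eigenspaces
are stable under $\sigma$. Put
\[
B^{\sym}=\{H\in B:H|_{\sigma}=H\},\qquad
W^{+}(B)=\{P\in B^{+}:P|_{1+\sigma}=P|_{1+U+U^{2}}=0\}.
\]
On $B^{+}$ the elements $\sigma$ and $S$ act in the same way, so $W^{+}(B)$ is defined
by the usual period relations.

\begin{prop}\label{prop:direct}
Let $P\in W^{+}(B)$ and $Q=P|_{U}$. Then
\[
Q^{+}|_{\sigma-1}=P,\qquad Q^{-}|_{\sigma-1}=0,\qquad
Q|_{(1+\sigma)(1-T)}=3Q^{+}+Q^{-}.
\]
\end{prop}

\begin{proof}
We have $Q|_{\sigma}=P|_{\sigma U^{2}}=-P|_{U^{2}}=P+Q$. Taking components in $B^{+}$
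and $B^{-}$ gives the first two equations. Since $T=\sigma U^{2}\epsilon$, we also have
$Q|_{T}=-P|_{U^{4}\epsilon}=-Q|_{\epsilon}$ and $Q|_{\sigma T}=P|_{U^{3}\epsilon}=P$.
Therefore
\[
Q|_{(1+\sigma)(1-T)}=(2Q+P)-(P-Q|_{\epsilon})=2Q+Q|_{\epsilon}=3Q^{+}+Q^{-}.\qedhere
\]
\end{proof}

\begin{prop}\label{prop:converse}
Suppose that
\begin{equation}
R=H|_{1-T}+E\qquad\text{with }R\in B^{+},\ H\in B^{\sym},\ E\in B^{-}\cap B^{\sym}.
\label{eq:RHE}
\end{equation}
Then $P\coloneqq H|_{U^{2}-U}$ lies in $W^{+}(B)$, and $R=(P|_{U})^{+}$.
\end{prop}

\begin{proof}
As $H$ is fixed by $\sigma$, (\ref{eq:group}) gives $H|_{U^{2}\sigma}=H|_{U}$ and turns
(\ref{eq:RHE}) into
\[
R=H-H|_{U^{2}\epsilon}+E.
\]
Apply $\sigma-1$, which kills $H$ and $E$:
\[
R|_{\sigma-1}=H|_{U^{2}(1-\sigma)\epsilon}=P|_{\epsilon}.
\]
The left side lies in $B^{+}$ and is killed by $1+\sigma$, so the same is true of $P$.
Moreover $P|_{1+U+U^{2}}=0$, because $(U^{2}-U)(1+U+U^{2})=0$. Thus $P\in W^{+}(B)$.
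Now apply instead $1+\epsilon$, which kills $E$:
\[
2R=H|_{(1-U^{2})(1+\epsilon)}=P|_{U(1+\epsilon)}.\qedhere
\]
\end{proof}

What remains is to express the definitions of the introduction in these terms.

\subsection{The module of coefficients}

Let $\tilde{M}$ be the space of maps $A(N)\to V_{w}$, written as $F(a,b;X,Y)$. We let
$\gamma\in\GL$ act by making the same substitution in both pairs of variables:
\[
F|_{\gamma}(a,b;X,Y)=F(a',b';X',Y'),\qquad
\begin{pmatrix}a'&X'\\b'&Y'\end{pmatrix}=\gamma\begin{pmatrix}a&X\\b&Y\end{pmatrix}.
\]
Then $\PGL$ acts on the subspace $M$ of elements fixed by $J$.

For a map $P:\Gamma_{1}(N)\backslash\SL\to V_{w}$, put
$\hat{P}(a,b;X,Y)=P(C_{b,-a})(X,Y)$. For $\gamma\in\SL$ we have
$(b,-a)\gamma^{-1}=(b',-a')$. Hence $P\mapsto\hat{P}$ commutes with $\SL$, and it maps
$V_{w}^{\Gamma_{1}(N)}$ bijectively onto $M$. Since
$\epsilon C_{b,-a}\epsilon=C_{-b,-a}$, every $P\in V_{w}^{\Gamma_{1}(N)}$ satisfies
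\[
\widehat{P|_{\epsilon}}(a,b;X,Y)=\hat{P}(a,-b;-X,Y)=\hat{P}(-a,b;X,-Y)
=(-1)^{w}\hat{P}|_{\epsilon}(a,b;X,Y).
\]
It follows that the image $M_{\Gamma}$ of $V_{w}^{\Gamma}$ is a $\PGL$-submodule of $M$,
and that $P\mapsto\hat{P}$ restricts to a bijection
\begin{equation}
\bar{W}_{w}^{\Gamma,+}\simeq W^{+}(M_{\Gamma}).\label{eq:W}
\end{equation}

Let $e_{a,b}^{r,s}\in\tilde{M}$ take the value $X^{r-1}Y^{s-1}/((r-1)!(s-1)!)$ at
$(a,b)$ and vanish elsewhere. These elements form a basis of $\tilde{M}$, and
\begin{equation}
\begin{gathered}
e_{a,b}^{r,s}|_{\epsilon}=(-1)^{r+1}e_{-a,b}^{r,s},\qquad
e_{a,b}^{r,s}|_{J}=(-1)^{k}e_{-a,-b}^{r,s},\qquad
e_{a,b}^{r,s}|_{\sigma}=e_{b,a}^{s,r},\\
e_{a,b}^{r,s}|_{T}=\sum_{j=0}^{r-1}\binom{s-1+j}{j}e_{a-b,b}^{r-j,s+j},
\end{gathered}\label{eq:basis}
\end{equation}
the last formula being the binomial expansion of $(X+Y)^{r-1}Y^{s-1}$. As in
\cite{Hirose}, define linear maps $\lambda,\lP,\lS:\tilde{M}\to\mathcal{D}_{k,N}$ by
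\[
\lambda(e_{a,b}^{r,s})=Z_{a,b}^{r,s},\qquad\lP(e_{a,b}^{r,s})=P_{a,b}^{r,s},\qquad
\lS(e_{a,b}^{r,s})=Z_{a+b}^{k}.
\]
By (\ref{eq:basis}), the defining relations (\ref{eq:dsh}) say precisely that
\begin{equation}
\lP(F)=\lambda(F|_{1+\sigma})+\lS(F)=\lambda(F|_{(1+\sigma)T})\qquad(F\in\tilde{M}).
\label{eq:dsh2}
\end{equation}
Similarly, the first element in (\ref{eq:Pev}) is
$\lP(e_{a,b}^{r,s}|_{(1-\epsilon)(1+J)})$, and $\lS(e_{a,b}^{r,s}|_{1+J})$ is the second
one with $c=a+b$. Hence
\begin{equation}
\Pev=\lP(M^{-})+\sum_{c}\Q\,\bigl(Z_{c}^{k}+(-1)^{k}Z_{-c}^{k}\bigr),\qquad
\lS(M)\subset\Pev.\label{eq:Pev2}
\end{equation}

\begin{lem}\label{lem:elim}
If $R\in M$ and $\lambda(R)\in\Pev$, then $R=H|_{1-T}+E$ for some $H\in M^{\sym}$ and
$E\in M^{-}\cap M^{\sym}$.
\end{lem}

\begin{proof}
Let $K=\{H|_{1-T}:H\in M^{\sym}\}$. For $F\in\tilde{M}$, let $[F]\in M/K$ be the class
of $\frac{1}{2}F|_{1+J}$. Since $J$ is central,
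$[F|_{1+\sigma}]=[F|_{(1+\sigma)T}]$. So the assignment
\[
Z_{a,b}^{r,s}\mapsto[e_{a,b}^{r,s}],\qquad
P_{a,b}^{r,s}\mapsto[e_{a,b}^{r,s}|_{1+\sigma}],\qquad Z_{c}^{k}\mapsto0
\]
respects (\ref{eq:dsh2}) and defines a linear map $\mathcal{D}_{k,N}\to M/K$. Applying
it to $\lambda(R)\in\Pev$ and using (\ref{eq:Pev2}), we get $[R]=[G|_{1+\sigma}]$ for
some $G\in M^{-}$. Take $E=G|_{1+\sigma}$.
\end{proof}

\subsection{The main theorem}

Under the identification (\ref{eq:W}), Hirose's main theorem reads as follows.

\begin{thm}\label{thm:main}
Let $P\in W^{+}(M_{\Gamma})$ and $Q=P|_{U}$. Then $Q^{-}\in M^{\sym}$ and
\[
3\lambda(Q^{+})=-\lambda(Q^{-})-\lS(Q)\in\Pev.
\]
Conversely, if $R\in M_{\Gamma}^{+}$ and $\lambda(R)\in\Pev$, then $R=(P|_{U})^{+}$ for
exactly one $P\in W^{+}(M_{\Gamma})$, namely $P=R|_{\sigma-1}$.
\end{thm}

\begin{proof}
By Proposition \ref{prop:direct} and (\ref{eq:dsh2}), we have $Q^{-}\in M^{\sym}$ and
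\[
3\lambda(Q^{+})+\lambda(Q^{-})=\lambda(Q|_{(1+\sigma)(1-T)})=-\lS(Q).
\]
Both $\lS(Q)$ and $2\lambda(Q^{-})=\lP(Q^{-})-\lS(Q^{-})$ lie in $\Pev$ by
(\ref{eq:Pev2}). This proves the direct part.

For the converse, Lemma \ref{lem:elim} and Proposition \ref{prop:converse} give
$P\in W^{+}(M)$ with $R=(P|_{U})^{+}$. By Proposition \ref{prop:direct}, any such $P$
equals $R|_{\sigma-1}$. So it is unique, and it lies in $M_{\Gamma}$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:gamma1} and \ref{thm:gamma0}]
By (\ref{eq:basis}), an element $\sum c_{a,b}^{r,s}e_{a,b}^{r,s}$ of $\tilde{M}$ lies in
$M^{\pm}$ if and only if
\[
\pm c_{a,b}^{r,s}=(-1)^{r+1}c_{-a,b}^{r,s}=(-1)^{s+1}c_{a,-b}^{r,s},
\]
and it is fixed by $\sigma$ if and only if $c_{a,b}^{r,s}=c_{b,a}^{s,r}$. For
$P\in\bar{W}_{w}^{\Gamma_{1}(N),+}$ and $Q=\hat{P}|_{U}$, we have
\[
Q(a,b;X,Y)=\hat{P}(a-b,a;X-Y,X)=P(C_{a,b-a})(X-Y,X).
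\]
Thus the coefficients of $e_{a,b}^{r,s}$ in $Q$, $Q^{+}$ and $Q^{-}$ are
$q_{a,b}^{r,s}$, $q_{a,b}^{r,s,\od}$ and $q_{a,b}^{r,s,\ev}$, respectively. Theorem
\ref{thm:gamma1} is therefore the case $\Gamma=\Gamma_{1}(N)$ of Theorem
\ref{thm:main}. Since $M_{\Gamma_{0}(N)}$ consists of the elements of $M$ which depend
on $(a,b)$ only through $(a:b)$, Theorem \ref{thm:gamma0} is the case
$\Gamma=\Gamma_{0}(N)$.
\end{proof}

\section{Examples}

\subsection{The direct part in arbitrary weight and level}

\begin{example}
Let $\chi:\Z/N\Z\to\Q$ be a function with $\chi(-a)=(-1)^{k}\chi(a)$, and put
$F=\chi(b)Y^{w}/w!\in M^{+}$. Then $F|_{U}=F|_{\sigma}=\chi(a)X^{w}/w!$, so
$P=F|_{1-U}=F|_{1-\sigma}$ lies in $W^{+}(M)$. We have
\[
P|_{U}=\frac{\chi(a)X^{w}-\chi(a-b)(X-Y)^{w}}{w!}
=\sum_{r,s,a,b}\bigl(\delta_{s,1}\chi(a)+(-1)^{s}\chi(a-b)\bigr)e_{a,b}^{r,s},
\]
and Theorem \ref{thm:main} yields
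\[
\sum_{r,s,a,b}\bigl(2\delta_{s,1}\chi(a)+(-1)^{s}\chi(a-b)-\chi(a+b)\bigr)Z_{a,b}^{r,s}
\in\Pev.
\]
For $N=2$ and even $k$, the indicator functions of $0$ and $1$ give, up to constant
factors, the two families of relations in \cite[Section 3.2]{Hirose}.
\end{example}

\subsection{The converse part in weight $4$ and level $2$}

\begin{example}
It is noted in \cite[Section 3.2]{Hirose} that
$7Z_{0,1}^{3,1}+3Z_{1,0}^{1,3}\notin\mathcal{P}_{4,2}^{\ev}$. To see this, take
$R=7e_{0,1}^{3,1}+3e_{1,0}^{1,3}\in M^{+}$. By Theorem \ref{thm:main}, the only
possible period polynomial is $P=R|_{\sigma-1}=4e_{1,0}^{1,3}-4e_{0,1}^{3,1}$. At
$(a,b)=(1,1)$, the value of $P|_{U}$ is $-2(X-Y)^{2}$, so that of $(P|_{U})^{+}$ is
$-2(X^{2}+Y^{2})$. Since $R$ vanishes there, $R\neq(P|_{U})^{+}$.
\end{example}

\end{document}
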